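\documentclass[a4paper,11pt,english]{smfart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{smfthm}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title[A short proof of KAM for the harmonic oscillator]{A short proof of the KAM theorem for the quantum harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

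\begin{abstract}
We give a short, self-contained proof of the abstract KAM theorem of B.~Gr\'ebert and L.~Thomann, which allows linearly growing frequencies together with a perturbation that is not smoothing. One inequality for Poisson brackets carries the decay of the Hessian through the iteration. The iteration runs for all parameters, on a domain that does not shrink to the torus, and parameters are excluded only at the end. We also show that the frequency hypotheses of the original statement are incomplete, and we prove the theorem under a non resonance condition which is necessary for its conclusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq1$ and a weight $\Psi$ with $\Psi(j)\geq j$, and write $\ell^2_\Psi$ for the space of sequences such that $\|u\|_\Psi^2=\sum_{j\geq1}\Psi(j)^2|u_j|^2$ is finite. The phase space is
\[
\mathcal P=\T^n\times\R^n\times\ell^2_\Psi\times\ell^2_\Psi\ni(\theta,y,u,v),
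\]
with the symplectic form $\sum d\theta_j\wedge dy_j+\sum du_j\wedge dv_j$. Put $z=(u-iv)/\sqrt2$ and $\bar z=(u+iv)/\sqrt2$. A normal form
\begin{equation}\label{N}
N=\om(\xi)\cdot y+\sum_{j\geq1}\Omega_j(\xi)z_j\bar z_j,
\end{equation}
with real frequencies depending on a parameter $\xi\in\R^n$, leaves the torus $\{y=u=v=0\}$ invariant. One asks whether this torus and its normal form survive a small perturbation $P$, for most $\xi$.

When $\Omega_j$ grows linearly, S.B.~Kuksin \cite{Kuk} and J.~P\"oschel \cite{Pos} proved that they do, provided the vector field of $P$ is smoothing. This leaves out the equation
\[
i\partial_tu=-\partial_x^2u+x^2u+V(x)u+|u|^{2m}u,\qquad x\in\R.
\]
To treat it, B.~Gr\'ebert and L.~Thomann \cite[Theorem 2.3]{GT} replaced smoothing by a decay of the Hessian, $|\partial_{z_j}\partial_{z_l}P|\lesssim(jl)^{-\beta}$, drawing on the work of H.~Eliasson and S.B.~Kuksin \cite{EK}. To propagate this decay they introduce a second class of Hamiltonians and an algebra of infinite matrices, integrate the flows of the generating functions, and estimate the derivatives of these flows and of compositions with them. The iterative lemma and the measure estimate are then taken from \cite{Pos}. The later variants \cite{WL,GP,LQS}, which deal with weaker decay or with multiple frequencies, keep the two classes of Hamiltonians and the analysis of the flows.

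The purpose of this paper is to prove the theorem of \cite{GT} more simply, without quoting any result of KAM theory. There are three simplifications.
\begin{itemize}
\item The decay is propagated by the Leibniz rule for one Poisson bracket (Lemma \ref{lem.bracket}). Compositions are sums of brackets, so no derivative of a flow is estimated, and Lipschitz bounds need no separate proof.
\item The domains do not shrink to the torus, and geometric convergence is enough. The whole induction is the inequality \eqref{induction}.
\item The iteration is defined for every $\xi$. The Cantor set is read off from the final frequencies, and its measure is estimated once.
\end{itemize}

The ingredients have a history. The decay condition, and the gain of a factor $1+|j-l|$ in the homological equation which makes it stable, are due to \cite{GT}. The operator bound in Lemma \ref{lem.mult} is that of the appendix of \cite{Pos}, and treating high modes by comparison with reference frequencies also goes back to \cite{Kuk,Pos}. Lie series are classical in KAM theory \cite{BGGS}. The triangular structure with respect to the degree is used in \cite{EK,BMP}, and schemes with geometric convergence appear in \cite{Rus}. Cantor sets described by the final frequencies are found in \cite{BB,XL}; in \cite{XL} the iteration is also run for all parameters. Our contribution is to combine these devices so that most of the original proof is no longer needed.

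One correction to the statement is unavoidable. In \cite{GT}, a non resonance property of the unperturbed frequencies is presented as a consequence of the hypotheses, by reference to \cite{Pos}. It does not follow from them, and without it the theorem fails already for $P=0$ (Remark \ref{rem.nec}). We therefore assume this property. Since it is exactly the case $P=0$ of the theorem, \emph{our result covers every $N$ for which the statement of \cite{GT} is true}. In Section \ref{Sect.App} we derive the property from P\"oschel's spectral asymptotics, which hold in both applications of \cite{GT}.

\section{Statement of the abstract result}

\subsection{The assumptions on the Hamiltonian and its perturbation}

The parameter ranges over a compact set $\Pi\subset\R^n$ of positive measure. For a map $f$ from $\Pi$ to a normed space, $\|f\|^{\Lip}$ is its Lipschitz constant and
\[
\|f\|^\lambda=\sup_\Pi\|f\|+\lambda\|f\|^{\Lip}.
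\]
Vectors of $\C^n$ carry the maximum norm. For $k\in\Z^n$ and finitely supported integer sequences $l$ we set $|k|=\sum|k_i|$, $|l|=\sum|l_j|$, $\la l\ra=1+|\sum jl_j|$, and
\[
d_{kl}=k\cdot\om+l\cdot\Omega,\qquad \ZZ=\{(k,l)\neq0:\ |l|\leq2\}.
\]
We fix $\beta>0$ and write $|\Omega|_{2\beta}=\sup_jj^{2\beta}|\Omega_j|$. As in \cite{GT}, $N$ is understood to be a function on $\mathcal P$, that is, $\Omega_j=O(\Psi(j)^2)$.

\begin{assumption}[Nondegeneracy]\label{AS1}
The map $\om$ is injective, its inverse has a finite Lipschitz constant $L$, and $M=|\om|^{\Lip}+|\Omega|^{\Lip}_{2\beta}$ is finite.
\end{assumption}

\begin{assumption}[Non resonance]\label{AS2}
For some $\tau_0>0$, the sets
\[
\widetilde\Pi_\gamma=\Big\{\xi\in\Pi:\ |d_{kl}(\xi)|\geq\frac{\gamma\la l\ra}{1+|k|^{\tau_0}}\ \text{ for all }(k,l)\in\ZZ\Big\}
\]
satisfy $\Meas(\Pi\setminus\widetilde\Pi_\gamma)\to0$ as $\gamma\to0$.
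\end{assumption}

The perturbation is defined on the complex domain
\[
D(s,r)=\{|\operatorname{Im}\theta|<s,\ |y|<r^2,\ \|u\|_\Psi+\|v\|_\Psi<r\}.
\]
Its vector field is $X_P=(\partial_yP,-\partial_\theta P,\partial_vP,-\partial_uP)$. Tangent vectors $W=(X,Y,U,V)$ are measured by
\[
|W|_r=|X|+r^{-2}|Y|+r^{-1}(\|U\|_\Psi+\|V\|_\Psi),
\]
and $\|\cdot\|_{r,D}$ is the supremum of $|\cdot|_r$ over $D$. We put $w_j=z_j$, $w_{-j}=\bar z_j$ for $j\geq1$, and $\partial_a=\partial/\partial w_a$ for $a\in\Z\setminus\{0\}$. Finally,
\[
\la P\ra_{r,D}=\sup_D\,\sup_{a,b\neq0}\,\max\Big(\frac{|P|}{r^2},\ |\partial_yP|,\ \frac{|a|^\beta}{r}|\partial_aP|,\ |ab|^\beta|\partial_a\partial_bP|\Big).
\]

\begin{assumption}[Regularity]\label{AS3}
$P$ and $X_P$ are real analytic on $D(s,r)$, and $X_P$ is bounded and Lipschitz in $\xi$ for the norm $\|\cdot\|_{r,D(s,r)}$.
\end{assumption}

\begin{assumption}[Decay]\label{AS4}
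$P$ is bounded and Lipschitz in $\xi$ for the norm $\la\cdot\ra_{r,D(s,r)}$.
\end{assumption}

The \emph{degree} of a monomial $y^pz^q\bar z^{\bar q}$ is $2|p|+|q+\bar q|$.

\subsection{Statement of the abstract KAM Theorem}

\begin{theo}\label{thmKAM}
Let $N$ satisfy Assumptions \ref{AS1} and \ref{AS2}. Let $s>0$ and $\tau>n+(2+\frac1{2\beta})\tau_0$. There are $\eps_0,c>0$ with the following property. Let $r>0$, $0<\alpha\leq1$ and $\lambda=\alpha/M$, and let $P$ satisfy Assumptions \ref{AS3} and \ref{AS4} with
\[
\eps:=\|X_P\|^\lambda_{r,D(s,r)}+\la P\ra^\lambda_{r,D(s,r)}\leq\eps_0\alpha.
\]
Then one can find
\begin{enumerate}[(i)]
\item a closed (Cantor) set $\Pi_\alpha\subset\Pi$ such that $\Meas(\Pi\setminus\Pi_\alpha)\to0$ as $\alpha\to0$, uniformly in $r$ and $P$;
\item real analytic symplectic changes of coordinates $\Phi:D(s/2,r/2)\to D(s,r)$, depending on $\xi$ in a Lipschitz way;
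\item normal forms $N^\star=e^\star+\om^\star\cdot y+\sum_j\Omega_j^\star z_j\bar z_j$, depending on $\xi$ in a Lipschitz way,
\end{enumerate}
such that for $\xi\in\Pi_\alpha$
\begin{equation}\label{conj}
(N+P)\circ\Phi=N^\star+R^\star,
\end{equation}
where $R^\star$ is analytic on $D(s/2,r/2)$ and has only terms of degree at least $3$. Moreover
\begin{equation}\label{close}
\|\Phi-Id\|^\lambda_{r,D(s/2,r/2)}\leq c\,\eps/\alpha,\qquad
|\om^\star-\om|^\lambda+|\Omega^\star-\Omega|^\lambda_{2\beta}\leq c\,\eps,
\end{equation}
and
\begin{equation}\label{NR}
|k\cdot\om^\star(\xi)+l\cdot\Omega^\star(\xi)|\geq\frac{\alpha\la l\ra}{1+|k|^\tau},\qquad(k,l)\in\ZZ,\ \xi\in\Pi_\alpha.
\end{equation}
\end{theo}

Thus for $\xi\in\Pi_\alpha$ the image of $\T^n\times\{0,0,0\}$ is an invariant torus with frequencies $\om^\star$, and its normal variational equations are $\dot z_j=i\Omega_j^\star z_j$.

\begin{rema}\label{rem.nec}
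Assumptions \ref{AS1}, \ref{AS3}, \ref{AS4} and the smallness condition are taken from \cite{GT}. Assumption \ref{AS2} is formula (2.3) there. It is necessary: for $P=0$, \eqref{close} forces the frequencies to be unchanged, and then (i) and \eqref{NR} give Assumption \ref{AS2}. The remaining frequency hypotheses of \cite{GT} are that each $d_{kl}$ is nonzero almost everywhere, that $l\cdot\Omega\neq0$ for $1\leq|l|\leq2$, and that $|\Omega_i-\Omega_j|\geq m|i-j|$ for some $m>0$, with $\Omega_0=0$. They do not imply Assumption \ref{AS2}. Indeed, take
\[
n=1,\qquad\Pi=[1,2],\qquad\om=\xi,\qquad\Omega_j=q_1+\dots+q_j,
\]
where $(q_j)$ is a dense sequence in $[1,2]$. All these hypotheses hold, yet $\inf_j|\om+\Omega_j-\Omega_{j+1}|=0$ for every $\xi$. The later papers \cite{WL,GP,LQS} do assume either precise asymptotics or a Melnikov condition in measure.
\end{rema}

\begin{rema}
The constant $e^\star(\xi)$, which has no effect on the dynamics, is left implicit in \cite{GT}. There the first bound in \eqref{close} is written $c\eps$, the factor $1/\alpha$ of \cite[Lemma 5.2]{GT} being absorbed in $c$.
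\end{rema}

\subsection{General strategy}

At each step we remove the terms of $P$ of degree at most $2$ by the time one map of a polynomial Hamiltonian $F$. On a fixed domain the new error is not quadratically small, because of the bracket of $F$ with the part of $P$ of degree at least $3$. But this bracket raises the degree. An error of degree $d$ therefore acts linearly only on errors of higher degree, and it suffices to let the lower degrees converge at faster geometric rates.

We modify the small divisors near zero, so that $F$ and the new perturbation make sense for all $\xi$. If the final frequencies satisfy \eqref{NR}, the modification turns out to be inactive at every step, and \eqref{conj} follows.

Section \ref{Sect.Lin} contains the estimates on $F$, Section \ref{Sect.KAM} describes one step, and Section \ref{Sect.Conv} completes the proof.

\subsection*{Notations}
Constants $C$ may depend on $n,s,\beta,\tau,\tau_0,\Pi$ and the initial normal form, but not on $r$, $\alpha$, $P$ or the step. Replacing a Hamiltonian $H$ by $r^{-2}H(\theta,r^2y,rw)$ changes neither $N$ nor $\eps$, so we take $r=1$. We write $D_\rho=D(\rho s,\rho)$ and $s_0=\min(1,s)$. All radii $\rho$, $\rho-\s$ lie in $[\frac12,1]$.

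\section{The linear step}\label{Sect.Lin}

\subsection{The norm}

Put $\nabla_a=|a|^\beta\partial_a$ for $a\neq0$, and let $\nabla_0$ be the identity. Let $\B_\rho$ be the Banach space of functions $H$ such that $H$ and $X_H$ are analytic on $D_\rho$ and
\[
\|H\|_\rho=\sup_{D_\rho}|X_H|_1+\sup_{a,b\in\Z}\,\sup_{D_\rho}|\nabla_a\nabla_bH|<\infty.
\]
The perturbation in the theorem satisfies $\|P\|_1^\lambda\leq\eps$.

Let $H^d$ be the part of $H$ of degree $d$, and let $H_k$ be the $k$-th term of its Fourier series in $\theta$, exponential included. The norm is invariant under $(y,w)\mapsto(\e^{2i\varphi}y,\e^{i\varphi}w)$ for real $\varphi$, and under real translations of $\theta$. Averaging over these maps, and then translating $\theta$ by $-is\s\sgn k$, gives for $\s\geq0$
\begin{equation}\label{proj}
\|H^d\|_\rho\leq\|H\|_\rho,\qquad\|H_k\|_{\rho-\s}\leq\e^{-s\s|k|}\|H\|_\rho.
\end{equation}
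The ball of radius $s_0\s$ around a point of $D_{\rho-\s}$ lies in $D_\rho$. Hence Cauchy's estimate, for an analytic map $G$ with values in a Banach space and a vector field $W$, reads
\begin{equation}\label{Cauchy}
\sup_{D_{\rho-\s}}\|DG\cdot W\|\leq\frac1{s_0\s}\,\sup_{D_\rho}\|G\|\,\sup_{D_\rho}|W|_1.
\end{equation}

\subsection{Estimates on the Poisson bracket}

We use the convention
\[
\{H,F\}=DH\cdot X_F=\partial_\theta H\cdot\partial_yF-\partial_yH\cdot\partial_\theta F+i\sum_{c\neq0}\sgn(c)\,\partial_cH\,\partial_{-c}F.
\]
A \emph{multiplier} is a complex function $m$ on $\{|l|\leq2\}$ with $|m|:=\sup_l\la l\ra|m(l)|<\infty$. It acts on a polynomial $E$ of degree at most $2$ by multiplying the coefficient of $y^pz^q\bar z^{\bar q}$ by $m(q-\bar q)$. Note that the monomial $w_aw_b$ has $\la q-\bar q\ra=1+|a+b|$.

\begin{lemm}\label{lem.mult}
Let $E=E_k\in\B_\rho$ have degree at most $2$, and let $F=mE$. Then
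\[
\|F\|_\rho\leq C(1+|k|)\,|m|\,\|E\|_\rho,\qquad
|\partial_a\partial_bF|\leq\frac{|m|\,\|E\|_\rho}{|ab|^\beta(1+|a+b|)}\quad\text{on }D_\rho.
\]
\end{lemm}

\begin{proof}
Assume $|m|=\|E\|_\rho=1$, fix $\theta$, and write $\Psi_a=\Psi(|a|)$ and
\[
E=f+g\cdot y+\sum_ah_aw_a+\frac12\sum_{a,b}S_{ab}w_aw_b.
\]
Then $|f|,|g|\leq1$, $|h_a|\leq|a|^{-\beta}$ and $|S_{ab}|\leq|ab|^{-\beta}$. The bound on $X_E$ shows that $\|h\|_\Psi\leq C$ and that $S$ has norm at most $C$ on $\ell^2_\Psi$. The multiplier does not increase any coefficient, and it replaces $S$ by a matrix with $|S'_{ab}|\leq|S_{ab}|/(1+|a+b|)$. This gives the second estimate.

Since $\Psi(j)\geq j$, we have $\sum|w_a|\leq C\|w\|_\Psi$, so $|\nabla_a\nabla_bF|\leq C$ for all $a,b\in\Z$. Also $|\partial_yF|\leq1$ and $\partial_\theta F=ikF$. It remains to bound $S'$ on $\ell^2_\Psi$. Each row of $S$ satisfies $\sum_b|S_{ab}|^2\Psi_a^2/\Psi_b^2\leq C$, so by Cauchy--Schwarz
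\[
\sum_a\Psi_a^2\Big|\sum_bS'_{ab}w_b\Big|^2\leq C\sum_{a,b}\frac{\Psi_b^2|w_b|^2}{(1+|a+b|)^2}\leq C\|w\|_\Psi^2.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem.bracket}
With $F$ as in Lemma \ref{lem.mult} and $H\in\B_\rho$,
\[
\|\{H,F\}\|_{\rho-\s}\leq\frac C\s(1+|k|)^2\,|m|\,\|E\|_\rho\,\|H\|_\rho.
\]
\end{lemm}

\begin{proof}
Assume $|m|=\|E\|_\rho=\|H\|_\rho=1$. The vector field $X_{\{H,F\}}=DX_H\cdot X_F-DX_F\cdot X_H$ is bounded by \eqref{Cauchy} and Lemma \ref{lem.mult}. Expand $\nabla_a\nabla_b\{H,F\}$ by the Leibniz rule. The terms in which all derivatives fall on the same factor are
\[
D(\nabla_a\nabla_bH)\cdot X_F\qquad\text{and}\qquad-D(\nabla_a\nabla_bF)\cdot X_H,
\]
and they are bounded in the same way. If $ab\neq0$ there remain $\{\nabla_aH,\nabla_bF\}$ and the term with $a,b$ exchanged. As $\nabla_bF$ does not depend on $y$,
\[
\{\nabla_aH,\nabla_bF\}=-i(k\cdot\partial_y\nabla_aH)\,\nabla_bF+i\sum_{c\neq0}\sgn(c)\,\partial_c\nabla_aH\ \partial_{-c}\nabla_bF.
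\]
The first term is at most $C(1+|k|)^2/\s$ by \eqref{Cauchy}. By Lemma \ref{lem.mult}, the sum is at most
\[
\sum_{c\neq0}\frac1{|c|^{2\beta}(1+|b-c|)}\leq\sum_{c\neq0}\Big(\frac1{|c|^{1+2\beta}}+\frac1{(1+|b-c|)^{1+2\beta}}\Big)\leq C.\qedhere
\]
\end{proof}

All the estimates so far are bounds on linear or multilinear maps. By the product rule for differences, they hold with the same constants for Lipschitz families when each norm $\|\cdot\|$ is replaced by $\|\cdot\|^\lambda$. \emph{From now on the norm of a family always means this $\lambda$-norm}, with $\lambda=\alpha/M$, and we drop the superscript.

\subsection{The homological equation}\label{Sect.hom}

In the rest of this section and in the next one, $N$ is any normal form, possibly with a constant term, such that $|\om|^{\Lip}+|\Omega|^{\Lip}_{2\beta}\leq2M$. We take a real Lipschitz family $P$ in $\B_\rho$ and a number $K\geq64$, and we set
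\[
\s=K^{-1/2},\qquad\mu_d=\|P^d\|_\rho,\qquad\mu=\mu_0+\mu_1+\mu_2,\qquad E=\sum_{|k|\leq K}(P^0+P^1+P^2)_k.
\]
Let $[E]=\hat e+\hat\om\cdot y+\sum\hat\Omega_jz_j\bar z_j$ be the sum of the terms of $E$ with $k=0$ and $q=\bar q$. It is obtained from $E_0$ by the multiplier $\mathbf 1_{l=0}$, so \eqref{proj} and Lemma \ref{lem.mult} give
\begin{equation}\label{mean}
\|E\|_\rho\leq CK^n\mu,\qquad\|[E]\|_\rho+|\hat e|+|\hat\om|+|\hat\Omega|_{2\beta}\leq C\mu.
\end{equation}
For \emph{every} $\xi\in\Pi$ define
\[
F=\sum_{|k|\leq K}m_kE_k,\qquad m_k(l)=\frac{-i\,d_{kl}}{\max\big(d_{kl}^2,\ h^2\la l\ra^2\big)},\qquad h=\frac\alpha{4K^\tau}.
\]
The function $F$ is real, because $m_{-k}(-l)=\overline{m_k(l)}$. The map $x\mapsto x/\max(x^2,g^2)$ is bounded by $g^{-1}$ and is $g^{-2}$-Lipschitz, while $|d_{kl}|^{\Lip}\leq2M(K+2)$. Therefore
\begin{equation}\label{mk}
|m_k|\leq h^{-1}+2\lambda M(K+2)h^{-2}\leq CK^{2\tau+1}/\alpha.
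\end{equation}
The operator $\{\,\cdot\,,N\}$ multiplies $\e^{ik\cdot\theta}y^pz^q\bar z^{\bar q}$ by $id_{kl}$, where $l=q-\bar q$. Hence at each $\xi$ such that
\begin{equation}\label{good}
|d_{kl}(\xi)|\geq\frac{\alpha\la l\ra}{4K^\tau}\qquad\text{for all }(k,l)\in\ZZ\text{ with }|k|\leq K,
\end{equation}
we have
\begin{equation}\label{homol}
\{N,F\}=[E]-E.
\end{equation}
This is checked term by term for finitely supported $w$, and follows for all $w$ by continuity.

\subsection{The canonical transform}

Write $\A G=DG\cdot X_F$, so that $\A H=\{H,F\}$ for scalar $H$. Set $t=n+2\tau+4$.

\begin{lemm}\label{lem.Lie}
There is a constant $C_0$ such that, with $\delta=C_0K^t\mu/\alpha$,
\begin{equation}\label{Lie}
\|F\|_\rho\leq s_0\s\delta,\qquad\|\A^pH\|_{\rho-\s}\leq p!\,\delta^p\,\|H\|_\rho\quad(p\geq0).
\end{equation}
The second bound also holds in the supremum norm for analytic maps with values in a Banach space. If $F$ is replaced by $F^d$, then $\mu$ may be replaced by $\mu_d$.

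If $\delta\leq\frac12$, the time one map $X_F^1:D_{\rho-\s}\to D_\rho$ is real analytic and symplectic, and for every analytic $G$ on $D_\rho$
\begin{equation}\label{series}
G\circ X_F^1=\sum_{p\geq0}\frac{\A^pG}{p!}.
\end{equation}
\end{lemm}

\begin{proof}
Sum Lemmas \ref{lem.mult} and \ref{lem.bracket} over $|k|\leq K$, using \eqref{proj} and \eqref{mk}. With $\Lambda=CK^{t-1}\mu/\alpha$ we get $\|F\|_\rho\leq\Lambda$ and
\[
\|\A H\|_{\rho'-\s'}\leq\frac\Lambda{\s'}\|H\|_{\rho'}\qquad\text{for all }\rho'\leq\rho,\ \s'>0.
\]
For the supremum norm the same inequality follows from \eqref{Cauchy}. Apply it $p$ times with $\s'=\s/p$. Since $p^p\leq\e^pp!$ and $1/\s\leq K$, we obtain \eqref{Lie}. Multipliers preserve the degree, so $F^d$ is built from $P^d$ alone.

If $\delta\leq\frac12$, then $|X_F|_1\leq s_0\s/2$ on $D_\rho$. An orbit starting in $D_{\rho-\s}$ therefore exists and stays in $D_\rho$ for complex times of modulus less than $2$. Formula \eqref{series} is the Taylor expansion in time of $G$ along this orbit.
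\end{proof}

\section{The KAM step}\label{Sect.KAM}

We keep the notation of Section \ref{Sect.hom}. For all $\xi\in\Pi$ define
\begin{equation}\label{newP}
N_+=N+[E],\qquad P_+=P-E+\A P+\sum_{p\geq2}\frac1{p!}\A^{p-1}\big(\A P+[E]-E\big).
\end{equation}
We also set $\chi(K)=\sum_{|k|>K}\e^{-s|k|/\sqrt K}$, which tends to $0$ as $K\to\infty$.

\begin{lemm}\label{lem.step}
Assume $\|P\|_\rho\leq\alpha$ and $\delta\leq\frac12$. Then
\begin{equation}\label{step1}
\|P_+-P\|_{\rho-\s}\leq CK^t\mu,
\end{equation}
and for $d=0,1,2$
\begin{equation}\label{step2}
\|P_+^d\|_{\rho-\s}\leq\chi(K)\,\mu_d+\frac{CK^{2t}}\alpha\Big(\mu^2+\|P\|_\rho\sum_{d'<d}\mu_{d'}\Big).
\end{equation}
At each $\xi$ satisfying \eqref{good}, $(N+P)\circ X_F^1=N_++P_+$ on $D_{\rho-\s}$.
\end{lemm}

\begin{proof}
For the last assertion, apply \eqref{series} to $N+P$ and substitute $\A N=[E]-E$, which is \eqref{homol}.

By \eqref{Lie} and \eqref{mean}, the series in \eqref{newP} has norm at most
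\[
2\delta^2\|P\|_\rho+C\delta K^n\mu\leq C\delta K^t\mu.
\]
Together with $\|E\|_\rho\leq CK^n\mu$ and $\|\A P\|_{\rho-\s}\leq\delta\alpha$, this gives \eqref{step1}.

For \eqref{step2}, write $P=P^0+P^1+P^2+R$, so that $\|R\|_\rho\leq4\|P\|_\rho$. The series and $\A(P-R)$ contribute at most $C\delta K^t\mu\leq CK^{2t}\mu^2/\alpha$. Next, $(P-E)^d=\sum_{|k|>K}P^d_k$ has norm at most $\chi(K)\mu_d$ by \eqref{proj}. Only $\{R,F\}^d$ is left. The bracket of terms of degrees $d_1$ and $d_2$ has degree $d_1+d_2-2$, and all terms of $R$ have degree at least $3$. Hence
\[
\{R,F\}^d=\sum_{d'<d}\{R,F^{d'}\}^d,
\]
and Lemma \ref{lem.Lie} bounds this by $CK^t\alpha^{-1}\|P\|_\rho\sum_{d'<d}\mu_{d'}$.
\end{proof}

\section{Iteration and convergence}\label{Sect.Conv}

\subsection{The iterative lemma}

Put $Q=16^t$, and fix $K_0\geq64$ such that $\chi(K)\leq\frac12Q^{-5}$ for $K\geq K_0$. Constants may now depend on $K_0$. Let
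\[
K_\nu=4^\nu K_0,\qquad\rho_0=1,\qquad\rho_{\nu+1}=\rho_\nu-K_\nu^{-1/2}.
\]
Then $\rho_\nu\geq\frac34$ and $K_\nu^{2t}=K_0^{2t}Q^\nu$. In this section a subscript $\nu$ always refers to the step. Starting from the pair $(N_0,P_0)=(N,P)$ of the theorem, we define $(N_{\nu+1},P_{\nu+1})$ from $(N_\nu,P_\nu)$ by \eqref{newP}, with $K=K_\nu$ and $\rho=\rho_\nu$.

\begin{lemm}\label{lem.iter}
If $\eps_0$ is small enough, Lemma \ref{lem.step} applies at every step, and
\begin{equation}\label{rates}
\|P_\nu^d\|_{\rho_\nu}\leq\eps\,Q^{-(5-d)\nu},\qquad d=0,1,2.
\end{equation}
\end{lemm}

\begin{proof}
The bound holds for $\nu=0$ by \eqref{proj}. Suppose that it holds up to the index $\nu$, the earlier steps having been performed. Then $\mu\leq3\eps Q^{-3\nu'}$ at each step $\nu'\leq\nu$. Summing \eqref{step1} and \eqref{mean} over $\nu'<\nu$, we find, with $C$ independent of $\nu$,
\begin{equation}\label{bounds}
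\|P_\nu\|_{\rho_\nu}+|\om_\nu-\om|+|\Omega_\nu-\Omega|_{2\beta}\leq C\eps,\qquad\delta_\nu\leq C\frac\eps\alpha Q^{-2\nu}.
\end{equation}
For small $\eps_0$ this gives $\|P_\nu\|_{\rho_\nu}\leq\alpha$ and $\delta_\nu\leq\frac12$. It also bounds the Lipschitz constant of the frequencies by $M+C\eps/\lambda\leq2M$. So Lemma \ref{lem.step} applies, and \eqref{step2} yields
\begin{equation}\label{induction}
\begin{aligned}
\|P_{\nu+1}^d\|_{\rho_{\nu+1}}&\leq\tfrac12Q^{-5}\eps\,Q^{-(5-d)\nu}+\frac{C\eps^2}\alpha\,Q^\nu\big(Q^{-6\nu}+Q^{-(6-d)\nu}\big)\\
&\leq\big(\tfrac12Q^{-5}+C\eps_0\big)\,\eps\,Q^{-(5-d)\nu}.
\end{aligned}
\end{equation}
This is at most $\eps Q^{-(5-d)(\nu+1)}$ as soon as $C\eps_0\leq\frac12Q^{-5}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmKAM}: the normal form}

By \eqref{rates}, \eqref{step1} and \eqref{mean}, the families $P_\nu$ converge in $\B_{3/4}$ to some $R^\star$ with no terms of degree $0$, $1$ or $2$, and $N_\nu$ converges to a normal form $N^\star$ with
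\begin{equation}\label{freq}
|\om^\star-\om_\nu|+|\Omega^\star-\Omega_\nu|_{2\beta}\leq C\eps\,Q^{-3\nu}.
\end{equation}
For $\nu=0$ this is the second bound in \eqref{close}.

Let $\Phi_0=Id$ and $\Phi_{\nu+1}=\Phi_\nu\circ X^1_{F_\nu}$, and write $\Phi_\nu=Id+G_\nu$. By \eqref{series},
\[
G_{\nu+1}-G_\nu=\sum_{p\geq1}\frac1{p!}\big(\A_\nu^{p-1}X_{F_\nu}+\A_\nu^pG_\nu\big).
\]
Hence Lemma \ref{lem.Lie} gives
\[
\|G_{\nu+1}-G_\nu\|_{1,D_{\rho_{\nu+1}}}\leq2\delta_\nu\big(1+\|G_\nu\|_{1,D_{\rho_\nu}}\big).
\]
Since $\sum\delta_\nu\leq C\eps/\alpha$, the maps $\Phi_\nu$ converge on $D_{3/4}$ to a Lipschitz family $\Phi$ of real analytic maps with $\|\Phi-Id\|_{1,D_{3/4}}\leq C\eps/\alpha$. By \eqref{Cauchy} the differentials converge on $D_{1/2}$, so $\Phi$ is symplectic there. For small $\eps_0$ we also have $\|D\Phi-I\|\leq\frac12$ on $D_{1/2}$ and $\Phi(D_{1/2})\subset D_1$. Thus $\Phi$ is a change of coordinates as in (ii).

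Write $d^\star_{kl}$ and $d^\nu_{kl}$ for the divisors of $N^\star$ and $N_\nu$, and \emph{define} $\Pi_\alpha$ as the set of all $\xi\in\Pi$ at which the inequalities \eqref{NR} hold. It is closed. For $\xi\in\Pi_\alpha$ and $(k,l)\in\ZZ$ with $|k|\leq K_\nu$, \eqref{freq} gives
\[
|d^\nu_{kl}(\xi)|\geq\frac{\alpha\la l\ra}{2K_\nu^\tau}-C\eps_0\alpha K_\nu Q^{-3\nu}\geq\frac{\alpha\la l\ra}{4K_\nu^\tau},
\]
because $4^{\tau+1}\leq Q^3$ and $\eps_0$ is small. So \eqref{good} holds at every step, and $(N+P)\circ\Phi_\nu=N_\nu+P_\nu$ for all $\nu$. Letting $\nu\to\infty$ proves \eqref{conj}.

\subsection{Proof of Theorem \ref{thmKAM}: the measure estimate}

It remains to prove (i). Set $k_0=n(8LM+1)$.

\begin{lemm}\label{lem.slab}
Let $\om'$ and all the $\Omega'_j$ be $2M$-Lipschitz on $\Pi$, and let $\om'$ have a $2L$-Lipschitz inverse. For $|k|\geq k_0$, $|l|\leq2$ and $h>0$,
\[
\Meas\{\xi\in\Pi:\ |k\cdot\om'+l\cdot\Omega'|<h\}\leq Ch.
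\]
\end{lemm}

\begin{proof}
Use the variable $\zeta=\om'(\xi)$, which ranges over a set of bounded diameter. In this variable $l\cdot\Omega'$ is $8LM$-Lipschitz, while $|k_i|\geq8LM+1$ for some $i$. So the set meets each line parallel to the $i$-th axis in a set of diameter at most $2h$. Apply Fubini's theorem, and return to $\xi$ by the Lipschitz map $(\om')^{-1}$.
\end{proof}

By \eqref{close}, for small $\eps_0$ the lemma applies to $(\om^\star,\Omega^\star)$, and $|\om^\star-\om|\leq\alpha$. Put
\[
B_k=1+|k|^{\tau_0},\qquad\gamma=2\alpha(1+k_0^{\tau_0}),\qquad\mathcal E=\{\xi\in\Pi:\ \om^\star(\xi)\notin\om(\widetilde\Pi_\gamma)\}.
\]
Let $U_\alpha$ be the closed $\alpha$-neighbourhood of the compact set $\om(\Pi)$. Then $\om^\star(\mathcal E)\subset U_\alpha\setminus\om(\widetilde\Pi_\gamma)$, so
\begin{equation}\label{meas1}
\Meas(\mathcal E)\leq C\Meas\big(U_\alpha\setminus\om(\Pi)\big)+C\Meas(\Pi\setminus\widetilde\Pi_\gamma).
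\end{equation}
The right-hand side does not depend on $P$, and it tends to $0$ with $\alpha$ by Assumption \ref{AS2}.

Now let $\xi\notin\mathcal E$, so that $\om^\star(\xi)=\om(\eta)$ for some $\eta\in\widetilde\Pi_\gamma$. Then $|\xi-\eta|\leq L|\om(\xi)-\om^\star(\xi)|\leq C\eps$. By \eqref{close} and Assumption \ref{AS1}, for small $\eps_0$,
\[
|\Omega_j^\star(\xi)-\Omega_j(\eta)|\leq C\eps j^{-2\beta}\leq\tfrac12\alpha j^{-2\beta}.
\]
Let $j(l)$ be the least index in the support of $l$, with $j(0)=\infty$. Comparing $d^\star_{kl}(\xi)$ with $d_{kl}(\eta)$ gives
\[
|d^\star_{kl}(\xi)|\geq\gamma\la l\ra/B_k-\alpha\,j(l)^{-2\beta},\qquad(k,l)\in\ZZ.
\]
This implies the inequality in \eqref{NR} unless $\alpha j(l)^{-2\beta}>\gamma\la l\ra/(2B_k)$. By the choice of $\gamma$, such an exceptional pair satisfies
\[
|k|>k_0\qquad\text{and}\qquad\la l\ra\,j(l)^{2\beta}<B_k.
\]
The numbers $j(l)$ and $\la l\ra$ determine $l$ up to a bounded number of choices. So for each $k$ there are at most $CB_k^{1+1/(2\beta)}$ exceptional $l$. By Lemma \ref{lem.slab}, each of them violates \eqref{NR} on a set of measure at most $C\alpha B_k/(1+|k|^\tau)$. By the choice of $\tau$,
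\[
\Meas(\Pi\setminus\Pi_\alpha)\leq\Meas(\mathcal E)+C\alpha\sum_{k\in\Z^n}\frac{B_k^{2+1/(2\beta)}}{1+|k|^\tau}\leq\Meas(\mathcal E)+C\alpha.
\]
With \eqref{meas1}, this proves (i) and completes the proof of Theorem \ref{thmKAM}.\qed

\section{Application to the harmonic oscillator}\label{Sect.App}

The proof of the theorem is complete. We now check Assumption \ref{AS2} under the asymptotics used in \cite{Pos} for linearly growing frequencies. The result is essentially P\"oschel's; we include a proof to keep the paper self-contained.

\begin{prop}\label{prop.asymp}
Let $N$ satisfy Assumption \ref{AS1}, and let $d_{kl}\neq0$ almost everywhere for each $(k,l)\in\ZZ$. Suppose that for some constants $a,\kappa>0$
\begin{equation}\label{asymp}
\Omega_i-\Omega_j=(i-j)\big(a+O(j^{-\kappa})\big),\qquad i>j\geq1.
\end{equation}
Then Assumption \ref{AS2} holds, with $\tau_0$ depending only on $n$ and $\kappa$.
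\end{prop}

\begin{proof}
It suffices to show that almost every $\xi$ lies in some $\widetilde\Pi_\gamma$. In this proof constants may depend on $\xi$. Write $\la k\ra=1+|k|$, and let $i(l)$ be the largest index in the support of $l$, with $i(0)=1$. Almost every $\xi$ has the following three properties.
\begin{enumerate}[(a)]
\item $d_{kl}\neq0$ for all $(k,l)\in\ZZ$.
\item $|k\cdot\om+ap|\geq c\la k\ra^{-n-1}$ for some $c>0$ and all nonzero $(k,p)\in\Z^n\times\Z$.
\item $|d_{kl}|\geq(\la k\ra\,i(l))^{-n-3}$ for all but finitely many $(k,l)\in\ZZ$ with $|k|\geq k_0$.
\end{enumerate}
Indeed, (b) is the usual Diophantine property of almost every vector, and $\om^{-1}$ is Lipschitz. Property (c) follows from Lemma \ref{lem.slab} and the Borel--Cantelli lemma, since $O(i)$ values of $l$ have $i(l)=i$.

By \eqref{asymp}, $|l\cdot\Omega|\geq\frac a2\la l\ra-C$ for $|l|\leq2$. So $|d_{kl}|\geq\frac a4\la l\ra$ when $\la l\ra\geq C_1\la k\ra$, for a suitable $C_1$. Assume then that $\la l\ra<C_1\la k\ra$.

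If $l\cdot\Omega=\pm(\Omega_i-\Omega_j)$ with $i>j$ and $j^\kappa\geq C_2\la k\ra^{n+2}$, where $C_2$ is large, then (b) and \eqref{asymp} give $|d_{kl}|\geq\frac c2\la k\ra^{-n-1}$. In all other cases $i(l)\leq C\la k\ra^\varrho$, with $\varrho=\max(1,(n+2)/\kappa)$. Only finitely many of these pairs have $|k|<k_0$, so (a) and (c) give $|d_{kl}|\geq c'\la k\ra^{-(1+\varrho)(n+3)}$ for some $c'>0$. We may thus take $\tau_0=1+(1+\varrho)(n+3)$.
\end{proof}

For the nonlinear Schr\"odinger equation of \cite[Section 6]{GT} one has $\Omega_j=2(j+n)-1+O(j^{-\kappa})$ for some $\kappa>0$, and for the linear equation of \cite[Section 7]{GT} one has $\Omega_j=2j-1$. In both cases \eqref{asymp} holds with $a=2$, and the other hypotheses are verified in that paper. So the correction of Remark \ref{rem.nec} does not affect these applications.

In the linear case, $P$ is a quadratic form in $w$ with coefficients depending on $\theta$. Such functions are stable under multipliers and Poisson brackets, so all the $F_\nu$ and $P_\nu$ are of this type. Hence $\om^\star=\om$ and $R^\star=0$, and $\Phi$ fixes $\theta$ and acts linearly on $w$. This is the structure used in \cite{GT} to obtain reducibility.

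\end{document}
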